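# New Physics Effects from $e^+e^-\to f\bar f$ without Z-Peak Couplings as Input: the Role of Polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounds on universal New Physics in the Z-peak subtracted approach rely on couplings measured at LEP1 and SLC. For annihilation at one energy, the errors on these inputs set a floor that no luminosity can lower. We show that the inputs can be dropped. Two polarized Bhabha distributions determine uniquely the normalization, the Z couplings and the three New Physics parameters. The fraction of information lost by leaving the inputs free vanishes as $(M_Z^2/q^2)\ln^2(q^2/M_Z^2)$. We also derive a limit on the precision of any analysis of light charged fermion pairs with exact inputs. At 500 GeV with both beams fully polarized, eight event classes with free inputs come within 16% of this limit for anomalous gauge couplings, and within a factor two in general. With the ILC run plan, the statistical errors on $(\delta_\gamma,\delta_s,\delta_z)$ are $(0.70,\,0.57,\,2.1)\times10^{-5}$. The last two are below the floor.

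## I. Introduction

Virtual effects of heavy New Physics (NP) on fermion pair production grow with energy. The Z-peak subtracted approach isolates this growth by taking as inputs $\alpha$, the leptonic width $\Gamma_l$ and the effective mixing angle $\tilde s_l^2$. Universal NP is then described by three parameters $\delta_\gamma,\delta_s,\delta_z$. For a Linear Collider (LC) with 500 GeV and 500 fb$^{-1}$, Beccaria, Renard, Spagnolo and Verzegnassi [1] found statistical errors $(3.8,\,3.8,\,7.3)\times10^{-5}$. They also showed that $A_{LR,\mu}$ halves the error on $\delta_s$.

The same authors later gained about a factor two by adding polarized Bhabha scattering, again with purely statistical errors [2]. Optimized polarized observables for contact interactions, at fixed Z couplings, were developed in [3]. Recent projections [4,5] use the parameters $W$ and $Y$ of [6].

Bhabha scattering is also known to measure inputs. Cuypers and Gambino used it to determine the mixing angle and the beam polarizations within the Standard Model (SM) [7]. Riembau used it to extract $\alpha(M_Z^2)$ on the Z peak [8]. Greljo, Maura, Stefanek and Valenti showed that this measurement separates $\alpha$ from oblique NP [9].

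Here we leave $\alpha$, $\Gamma_l$, $\tilde s_l^2$ and the absolute luminosity completely free, together with the three $\delta$'s. Only $M_Z$ is kept from the Z peak, and $G_\mu$ is not used. We call this the *input-free* analysis. We show that it has a unique solution at a single energy, find its asymptotic cost, and compare it with the best possible analysis with exact inputs. To our knowledge these three results are new.

Sec. II sets up the formalism and derives the floor. Sec. III treats universal NP, with the ultimate bounds and the cost of freeing the inputs. Sec. IV proves uniqueness, in a form that also covers non universal contact interactions. Sec. V gives the numerical bounds and the role of the asymmetries, and Sec. VI concludes.

## II. The Z-peak subtracted approach and its inputs

### A. Amplitudes and rates

We use effective Born amplitudes and neglect fermion masses and the Z width. SM radiative corrections are regarded as known and subtracted. As in [2], NP is heavy, so the $\delta$'s are constants, common to the $s$ and $t$ channels. Define

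$$
m=\frac{M_Z^2}{q^2},\qquad \chi=\frac1{1-m},\qquad \epsilon_i=\frac{\delta_i}{m},\qquad g_f=\frac{I_{3f}-Q_f\tilde s_l^2}{\tilde s_l\tilde c_l},
$$

where $f$ is a fermion of definite chirality. At squared momentum transfer $\tau q^2$, the amplitude in units of $e^2/q^2$ is

$$
a_{ef}(\tau)=(1+\nu)\Big\{Q_eQ_f\Big[\frac1\tau+\epsilon_\gamma\Big]+g_eg_f\Big[\frac{1-n_z}{\tau-m}-\epsilon_z\Big]-(Q_eg_f+g_eQ_f)\Big[\frac{n_s}{\tau-m}+\epsilon_s\Big]\Big\}. \tag{2.1}
$$

For $n=(\nu,n_s,n_z)=0$ this is the parametrization of [1]. The vector $n$ describes small shifts of the inputs:

- $\nu$ is the relative shift of $\alpha$, and also absorbs a luminosity error.
- $n_s=\delta\tilde s_l^2/(\tilde s_l\tilde c_l)$.
- $\nu-n_z=\delta\Gamma_l/\Gamma_l$ at fixed luminosity, up to a term suppressed by $\tilde v_l=1-4\tilde s_l^2$.

Universality is assumed for $n$ as well as for $\epsilon$, so quarks need no separate inputs.

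For electrons put $z_L=g_L^2$, $z_R=g_R^2$ and $z_0=g_Lg_R$, where $-1<z_0<0$. Let $c_L,c_R,c_0$ be the values of

$$
\epsilon_\gamma+(g_h+g_{h'})\epsilon_s-g_hg_{h'}\epsilon_z
$$

for $hh'=LL,RR,LR$. Since $g_L\ne g_R$, the map $\epsilon\to c$ is invertible. So is the map $(n_s,n_z)\to\delta g_h=n_s-g_hn_z/2$.

Beam polarizations $P_-,P_+$ populate the states $e^-_Le^+_R$, $e^-_Re^+_L$ and $J_z=0$ with weights

$$
w_{L,R}=\tfrac14(1\mp P_-)(1\pm P_+),\qquad w_0=\tfrac12(1+P_-P_+).
$$

Let $x=(1-\cos\theta)/2$ and $\sigma_{pt}=4\pi\alpha^2/3q^2$. The Bhabha cross section is $d\sigma/dx=3\sigma_{pt}\,r(x)$, with $r=(1+\nu)^2(w_LB_L+w_RB_R+w_0B_0)$ and

$$
\begin{aligned}
B_h&=(1-x)^2\Big[\frac1x+\frac{z_h}{x+m}-1-\chi z_h-2c_h\Big]^2+x^2(1+\chi z_0+c_0)^2,\qquad h=L,R,\\
B_0&=\Big[\frac1x+\frac{z_0}{x+m}-c_0\Big]^2 .
\end{aligned}\tag{2.2}
$$

For $\mu$ or $\tau$ pairs, $r=\sum_{h=L,R}w_h[(1-x)^2a_{hh}(1)^2+x^2a_{LR}(1)^2]$.

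We call two beam settings a *mirror pair* if their weights are $(w,w',w_0)$ and $(w',w,w_0)$, with $w>w'$ and $w_0>0$. Reversing a polarized electron beam against unpolarized positrons gives such a pair.

For Poisson counts with means $N_j$, the information matrix is

$$
F_{ab}=\sum_j\frac{\partial_aN_j\,\partial_bN_j}{N_j},
$$

evaluated at the SM point. With exact inputs the covariance of $\epsilon$ is $F_{\epsilon\epsilon}^{-1}$. In the input-free analysis it is $\hat F^{-1}$, where

$$
\hat F=F_{\epsilon\epsilon}-F_{\epsilon n}F_{nn}^{-1}F_{n\epsilon}. \tag{2.3}
$$

Both matrices are proportional to $N_0={\cal L}\sigma_{pt}$.

### B. The floor for annihilation observables

To first order, $a_{ef}(1)$ depends only on

$$
\eta=\epsilon+d,\qquad d=\big(\nu,\ \chi n_s,\ \chi(n_z-\nu)\big),
$$

with components ordered as $(\gamma,s,z)$. Let $C_d$ be the covariance of $d$ from external measurements. Any set of annihilation observables at one energy has a chi-square of the form

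$$
(\epsilon+d)^TF_{\rm ann}(\epsilon+d)+d^TC_d^{-1}d .
$$

Minimizing over $d$ gives the covariance $F_{\rm ann}^{-1}+C_d\ge C_d$.

The LEP/SLC errors are $\Delta\Gamma_l/\Gamma_l=1.02\times10^{-3}$ and $\Delta\tilde s_l^2=1.6\times10^{-4}$ [10]. At 500 GeV, for any luminosity, they imply

$$
\Delta\delta_s\ge m\chi\,\frac{\Delta\tilde s_l^2}{\tilde s_l\tilde c_l}=1.3\times10^{-5},\qquad 
\Delta\delta_z\ge m\chi\,\frac{\Delta\Gamma_l}{\Gamma_l}=3.5\times10^{-5}. \tag{2.4}
$$

The statistical errors of [1] would reach these values at about 4 and 2 ab$^{-1}$, respectively.

## III. Universal New Physics corrections

### A. Anomalous gauge couplings and Technicolor

Each universal model of [1] is a plane in $\delta$ space. With $t_W=\tilde s_l/\tilde c_l$, the plane of anomalous gauge couplings (AGC) is

$$
\delta_\gamma=-t_W^2W-Y,\qquad \delta_s=t_W(W-Y),\qquad \delta_z=W+t_W^2Y, \tag{3.1}
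$$

where $W\propto f_{DW}$ and $Y\propto f_{DB}$ are the parameters of [6]. The Technicolor plane is $\delta_s=g_L\delta_\gamma$.

The floor persists on the AGC plane. Even if $\delta_\gamma=0$ were known exactly, the direction $Y=-t_W^2W$ would remain. Along it, $\delta_s=0.714\,W$ and $\delta_z=0.909\,W$. Treating the two errors in (2.4) as independent gives

$$
\Delta W\ge1.65\times10^{-5},\qquad \Delta Y\ge0.50\times10^{-5}. \tag{3.2}
$$

### B. A limit on all possible bounds

Write the annihilation amplitude as $a_{hf}(1)=\psi_h\cdot u_f$, with

$$
u_f=(Q_f,g_f),\qquad \psi_h=(-1-\eta_\gamma-g_h\eta_s,\ \ \chi g_h+\eta_s-g_h\eta_z).
$$

The total cross section into a set of flavours is $\sigma_{pt}\,\psi_h^T\rho\,\psi_h$. Here $\rho=\sum_fN_fu_fu_f^T$, and $N_f$ is the colour and QCD factor. For hadrons this form holds to all orders in QCD, with $\rho$ the inclusive spectral matrix of the two currents.

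**Result 1.** Consider any measurement of the $e$, $\mu$, $\tau$ and light hadronic final states, including flavour tags and spins, with any beam spin states. If $\bar w_h$ are the luminosity-averaged weights, then $F_{\epsilon\epsilon}\le F^{\max}$, where

$$
\epsilon^TF^{\max}\epsilon=4N_0\Big\{\sum_{h=L,R}\bar w_h\big[\delta\psi_h^T\rho\,\delta\psi_h+4c_h^2+c_0^2\big]+3\bar w_0c_0^2\Big\}. \tag{3.3}
$$

Here $\rho$ includes $\mu$, $\tau$ and five quarks, and $\delta\psi_h$ is the shift of $\psi_h$ at $\eta=\epsilon$.

*Proof.* We use the standard argument for the quantum Cramér–Rao bound [11], which has been applied to colliders in [12]. An outcome $j$ has mean $N_j={\rm Tr}(E_jM\varrho M^\dagger)$. Here $M$ is the amplitude operator, $\varrho$ is the initial spin density normalized to the luminosity, $E_j\ge0$ and $\sum_jE_j\le1$. The Cauchy–Schwarz inequality gives

$$
(\delta N_j)^2=\big[2\,{\rm Re}\,{\rm Tr}(E_j\,\delta M\varrho M^\dagger)\big]^2\le4N_j\,{\rm Tr}(E_j\,\delta M\varrho\,\delta M^\dagger). \tag{3.4}
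$$

Hence $\sum_j(\delta N_j)^2/N_j$ is at most four times the number of events that $\delta M$ alone would produce.

The four initial helicity states lead to orthogonal final states, which differ in $J_z$ or in the final helicities. Only the diagonal of $\varrho$ therefore contributes. Annihilation gives the term with $\rho$. By (2.2), Bhabha scattering gives

$$
3\int_0^1\big[4c_h^2(1-x)^2+c_0^2x^2\big]dx=4c_h^2+c_0^2
$$

for $h=L,R$, and $3c_0^2$ for $J_z=0$. ∎

### C. The cost of freeing the inputs

A shift of the inputs changes the Bhabha amplitudes by terms of order $1/x$, while NP changes them by terms of order one. The two effects are therefore measured in different angular regions.

**Result 2.** Fix a run plan containing a mirror pair, and a number $\lambda>0$. Use the Bhabha distributions for $x\ge\lambda m$, that is $|t|\ge\lambda M_Z^2$, together with any annihilation observables. There is a constant $C$, independent of the luminosity, such that for small $m$

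$$
(1-Cm\ln^2m)\,F_{\epsilon\epsilon}\le\hat F\le F_{\epsilon\epsilon}. \tag{3.5}
$$

The order $m\ln^2m$ cannot be improved.

*Proof.* A setting with luminosity fraction $f$ contributes $3N_0f\int dx\,\partial_ar\,\partial_br/r$. Every angular region and every channel contributes a positive semidefinite matrix. Annihilation contributes $O(N_0)$ to each entry, by (3.4). Below, the $C_i$ are positive constants.

(a) *$F_{nn}\ge C_1N_0/m$.* Keep only $x=mu$ with $\lambda\le u\le\lambda+1$. On this interval $m^2r$ converges uniformly, together with its $n$ derivatives, to the positive function

$$
\tilde r(u)=(1+\nu)^2\sum_{h=L,R,0}w_h\Big[\frac1u+\frac{z_h}{u+1}\Big]^2 .
$$

The corresponding part of $mF_{nn}/N_0$ therefore has a limit. We show that this limit is positive definite.

A null vector makes the rational function $\delta\tilde r$ vanish identically for both mirror settings. The double pole at $u=0$ gives $\nu=0$. The double pole at $u=-1$ then gives $\sum_hw_hz_h\delta z_h=0$ for both settings. Subtracting the two equations gives $z_L\delta z_L=z_R\delta z_R\equiv\zeta$. From $z_0^2=z_Lz_R$ we get

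$$
z_0\,\delta z_0=\frac\zeta2\Big(\frac{z_L}{z_R}+\frac{z_R}{z_L}\Big).
$$

The sum over $h$ is thus a positive multiple of $\zeta$. Hence $\zeta=0$ and $n=0$.

(b) *$F_{\epsilon\epsilon}\ge C_2N_0$.* Keep only $\frac12\le x\le1$ and let $m\to0$. Convergence is again uniform, and

$$
\delta r=-4\sum_{h=L,R}w_h(1+z_h)c_h\,\frac{(1-x)^3}{x}+2(1+z_0)c_0\Big[(w_L+w_R)x^2-\frac{w_0}x\Big].
$$

The functions $(1-x)^3/x$, $x^2$ and $1/x$ are linearly independent. A null vector therefore has $c_0=0$ and $\sum_hw_h(1+z_h)c_h=0$ for both settings. Since $w>w'$, this forces $c_L=c_R=0$.

(c) *$\|F_{\epsilon n}\|\le C_3N_0\ln(1/m)$.* The helicity amplitudes in (2.2) have $\epsilon$ derivatives $O(1)$ and $n$ derivatives $O(1/x)$, uniformly in $m$. Applying (3.4) at fixed $x$ gives $|\partial_\epsilon r\,\partial_nr|/r=O(1/x)$. Integration from $\lambda m$ to 1 gives the claim.

By (a) and (c), the term subtracted in (2.3) is $O(N_0\,m\ln^2m)$. Together with (b), this proves (3.5).

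(d) *Sharpness.* The $\gamma\gamma$ entry of the subtracted term is at least $F_{\gamma\nu}^2/F_{\nu\nu}$. If $N$ is the total number of events, then $F_{\nu\nu}=4N=O(N_0/m)$ and $F_{\gamma\nu}=2\,\partial N/\partial\epsilon_\gamma$. From (2.2),

$$
\frac{\partial r}{\partial\epsilon_\gamma}\le-\frac{2(1+z_0)}{x}+O(1),
$$

so $|F_{\gamma\nu}|\ge C_4N_0\ln(1/m)$. The loss is therefore at least $C_5N_0\,m\ln^2m$, while $F_{\epsilon\epsilon}=O(N_0)$ by Result 1. ∎

## IV. Non universal New Physics corrections

The separation of inputs from NP does not depend on linearization. For electrons it does not depend on universality either.

**a) Contact interactions**

With arbitrary real $c_L,c_R,c_0$, Eq. (2.2) describes the general chirality conserving four-electron contact interaction.

**Result 3.** Let $0<m<1$ and the beam polarizations be known. Take the two Bhabha distributions of a mirror pair on any angular interval, each with an unknown normalization. They determine uniquely both normalizations, the couplings $g_L<0<g_R$, and $c_L,c_R,c_0$.

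*Proof.* The distributions $r_\pm$ are rational in $x$, so an interval determines them everywhere. Since $x^2\sum_hw_hB_h\to1$ as $x\to0$, the normalizations are fixed and can be divided out. With $p=(w+w')/2$, we then know

$$
D=\frac{r_+-r_-}{w-w'}=B_L-B_R,\qquad T=\frac{r_++r_-}2=p(B_L+B_R)+w_0B_0 .
$$

The coefficients of $(x+m)^{-2}$ in $D$ and $T$ are

$$
(1+m)^2(z_L^2-z_R^2),\qquad p(1+m)^2(z_L^2+z_R^2)+w_0z_Lz_R . \tag{4.1}
$$

When the first is fixed, the second increases strictly with $z_R>0$. This determines $z_L$ and $z_R$, and hence $g_L$ and $g_R$.

The simple poles are exactly linear in the $c$'s. For $B_h$, the $c$-dependent parts of the residues at $x=0$ and $x=-m$ are $-4c_h$ and $-4(1+m)^2z_hc_h$. For $B_0$ they are $-2c_0$ and $-2z_0c_0$.

Suppose that two solutions differ by $\Delta c$. The residue of $D$ at $x=0$ gives $\Delta c_L=\Delta c_R$. The two residues of $T$ give

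$$
4p\,\Delta c_L+w_0\Delta c_0=0,\qquad 2p(1+m)^2(z_L+z_R)\Delta c_L+w_0z_0\Delta c_0=0 .
$$

Eliminating $\Delta c_0$ leaves $[(1+m)^2(z_L+z_R)-2z_0]\,\Delta c_L=0$. The bracket is positive, so $\Delta c=0$. ∎

In particular, the quadratic dependence of the rates on NP produces no second solution.

**b) Extra dimensions**

The graviton exchange considered in [1] adds a polynomial in $x$ to each helicity amplitude. It leaves all double poles unchanged. The normalizations and the Z couplings are therefore still fixed by the photon pole and by (4.1). The same holds for any NP amplitude that is analytic in a connected region containing $t=0$, $t=M_Z^2$ and the measured interval.

## V. Numerical bounds and the role of the asymmetries

We take $\sqrt{q^2}=500$ GeV, $\alpha=1/128$, $\tilde s_l^2=0.2315$, and $N_f=3\times1.03$ for quarks. Then $m=0.03326$, $g_L=-0.6366$, $g_R=0.5489$ and $\sigma_{pt}=398$ fb.

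We use eight event classes:

- five Bhabha bins;
- two bins for $\mu$ and $\tau$ pairs, split asymmetrically as suggested in [3];
- inclusive five-flavour hadrons.

No quark tagging or final spin analysis is needed. Errors are purely statistical unless stated otherwise, as in [1,2]. Efficiencies are one, and the polarizations and luminosity fractions are known. All numbers are direct evaluations of the formulas above, with no simulation.

The bin integrals are elementary. Table I lists $S=\sigma/\sigma_{pt}$ and $\xi_a=\frac12\partial_a\ln S$ for each initial state. In all cases $\xi_\nu=1$.

**Table I.** Cross sections and sensitivities $\xi_a$.

| class, range of $x$ | state | $S$ | $\epsilon_\gamma$ | $\epsilon_s$ | $\epsilon_z$ | $n_s$ | $n_z$ |
|---|---|---|---|---|---|---|---|
| $ee$, 0.01–0.04 | L | 268.67 | −.0333 | .0424 | .0135 | −.3726 | −.1186 |
| | R | 252.57 | −.0342 | −.0376 | .0103 | .3309 | −.0908 |
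| | 0 | 174.29 | −.0207 | .0018 | −.0072 | −.0340 | .1355 |
| $ee$, 0.04–0.12 | L | 59.765 | −.1109 | .1412 | .0450 | −.6311 | −.2009 |
| | R | 53.763 | −.1168 | −.1282 | .0352 | .5735 | −.1574 |
| | 0 | 29.889 | −.0844 | .0074 | −.0295 | −.0735 | .2928 |
| $ee$, 0.12–0.3 | L | 11.893 | −.3200 | .4090 | .1307 | −.7618 | −.2420 |
| | R | 10.460 | −.3410 | −.3761 | .1037 | .7001 | −.1916 |
| | 0 | 7.498 | −.2580 | .0226 | −.0902 | −.1040 | .4142 |
| $ee$, 0.3–0.6 | L | 1.2512 | −.7735 | 1.0992 | .3863 | −.7613 | −.2047 |
| | R | 1.1024 | −.8133 | −1.0225 | .3162 | .6782 | −.1493 |
| | 0 | 2.2943 | −.6131 | .0538 | −.2142 | −.1196 | .4762 |
| $ee$, 0.6–1 | L | 0.3442 | 1.2373 | .1490 | .5963 | −.1859 | .5085 |
| | R | 0.3413 | 1.2613 | −.3545 | .5746 | −.0891 | .5181 |
| | 0 | 0.8856 | −1.1509 | .1010 | −.4021 | −.1262 | .5028 |
| $\mu+\tau$, 0–0.6 | L | 3.9464 | .7431 | −.8632 | −.2484 | −.8929 | −.2569 |
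| | R | 3.3966 | .8041 | .7864 | −.1894 | .8134 | −.1959 |
| $\mu+\tau$, 0.6–1 | L | 0.8972 | 1.3185 | −.3557 | .3079 | −.3679 | .3185 |
| | R | 0.8596 | 1.3601 | .1122 | .3481 | .1161 | .3601 |
| hadrons | L | 19.682 | .5310 | −1.0503 | −.4534 | −1.0864 | −.4690 |
| | R | 7.263 | .6959 | .9175 | −.2940 | .9491 | −.3041 |

The information matrix is

$$
F_{ab}=4N_0\sum_{\rm settings}f\sum_{\rm classes}\frac{\big(\sum_hw_hS_h\xi_{h,a}\big)\big(\sum_hw_hS_h\xi_{h,b}\big)}{\sum_hw_hS_h}. \tag{5.1}
$$

We consider three run plans:

- **A:** 500 fb$^{-1}$, with $P_-=\pm1$ and $P_+=0$ in equal shares. This is our counterpart of [1].
- **B:** 500 fb$^{-1}$, with $P_-=\pm1$ and $P_+=\pm1$ in four equal shares. This gives access to the double-spin asymmetry used in [2].
- **C:** the ILC plan [13], with 4 ab$^{-1}$, $|P_-|=0.8$ and $|P_+|=0.3$. Each opposite-sign setting receives 40% and each equal-sign setting 10%.

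We also consider a variant C′. Each class then has an independent normalization error $\kappa=0.1\%$, common to all settings. This subtracts $\sum_j\kappa^2\,\partial_aN_j\partial_bN_j/(1+\kappa^2N_j)$ from $F_{ab}$, where $N_j$ is the total count of class $j$.

**Table II.** Information matrices for $\epsilon$, in units of $N_0$.

| | $\gamma\gamma$ | $ss$ | $zz$ | $\gamma s$ | $\gamma z$ | $sz$ |
|---|---|---|---|---|---|---|
| A, $F_{\epsilon\epsilon}$ | 26.27 | 37.91 | 5.39 | −7.98 | −7.23 | 7.98 |
| A, $\hat F$ | 11.52 | 29.59 | 1.52 | 0.95 | −0.27 | 2.63 |
| B, $F_{\epsilon\epsilon}$ | 29.28 | 42.13 | 7.03 | −8.14 | −6.48 | 8.07 |
| B, $\hat F$ | 26.30 | 40.39 | 6.72 | −6.71 | −6.24 | 7.55 |
| A and B, $F^{\max}$ | 39.11 | 52.36 | 13.31 | −11.57 | −0.43 | 5.13 |
| C, $F_{\epsilon\epsilon}$ | 28.77 | 33.96 | 6.20 | −9.69 | −8.82 | 8.51 |
| C, $\hat F$ | 16.86 | 26.62 | 2.24 | −1.67 | −2.44 | 3.24 |
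| C′, $\hat F$ | 4.95 | 24.92 | 0.62 | 0.86 | −0.03 | 1.80 |
| C, $F^{\max}$ | 43.01 | 59.89 | 15.02 | −13.09 | −1.10 | 5.93 |

For plan B, the remaining blocks in (2.3), with rows $\nu,n_s,n_z$, are

$$
\frac{F_{n\epsilon}}{N_0}=\begin{pmatrix}-36.33&-8.58&-4.76\\-4.17&9.05&6.81\\-6.81&6.84&1.13\end{pmatrix},\qquad
\frac{F_{nn}}{N_0}=\begin{pmatrix}1125.9&-59.54&-18.71\\-59.54&156.0&12.15\\-18.71&12.15&32.12\end{pmatrix}.
$$

Inverting the matrices of Table II and using $\delta=m\epsilon$ gives the bounds.

**Table III.** $1\sigma$ errors in units of $10^{-5}$. The $\delta$'s come from the three-parameter fit, and $W,Y$ from the AGC fit. The $W,Y$ entries for [1] are converted from its AGC table with (3.1).

| | inputs | $\delta_\gamma$ | $\delta_s$ | $\delta_z$ | $W$ | $Y$ |
|---|---|---|---|---|---|---|
| Ref. [1] | exact | 3.8 | 3.8 | 7.3 | 1.8 | 3.5 |
| A | exact | 1.85 | 1.47 | 4.8 | 1.28 | 1.36 |
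| A | free | 2.2 | 1.49 | 6.6 | 2.1 | 1.74 |
| B | exact | 1.54 | 1.30 | 3.5 | 1.23 | 1.28 |
| **B** | **free** | **1.65** | **1.32** | **3.6** | **1.26** | **1.31** |
| limit (3.3), A and B | exact | 1.23 | 1.09 | 2.1 | 1.15 | 1.15 |
| C | exact | 0.66 | 0.56 | 1.7 | 0.46 | 0.49 |
| **C** | **free** | **0.70** | **0.57** | **2.1** | **0.63** | **0.54** |
| C′ | free | 1.2 | 0.60 | 3.8 | 1.0 | 0.9 |
| limit (3.3), C | exact | 0.42 | 0.36 | 0.69 | 0.38 | 0.39 |
| annihilation floor, any ${\cal L}$ | LEP/SLC | – | 1.3 | 3.5 | 1.65 | 0.50 |

In our conventions, the four observables of [1] give $(4.0,\,4.9,\,8.5)\times10^{-5}$ with plan A. The gains in Table III are therefore not due to more favourable conventions. We draw four conclusions.

**(a) The bounds improve although three inputs are removed.** With plan B, the errors on $\delta_\gamma,\delta_s,\delta_z$ are smaller than those of [1] by factors 2.3, 2.9 and 2.0. All three also improve with plan A. The only input-free entry worse than [1] is $W$ in plan A. On the Technicolor plane, the error on $\delta_\gamma\propto F_V^2/M_V^4$ falls from $3.2\times10^{-5}$ in [1] to $1.7\times10^{-5}$ for A and $1.3\times10^{-5}$ for B.

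**(b) With full polarization, little room for improvement remains.** Restrict the matrices of plan B to the $(W,Y)$ plane. In units of $N_0/m^2$,

$$
\hat F=\begin{pmatrix}35.54&4.26\\4.26&32.97\end{pmatrix},\quad 
F^{\max}=\begin{pmatrix}42.36&2.96\\2.96&41.95\end{pmatrix},\quad 
\hat F-\tfrac34F^{\max}=\begin{pmatrix}3.8&2.0\\2.0&1.5\end{pmatrix}>0 .
$$

Every combination of $W$ and $Y$ is thus measured within a factor $\sqrt{4/3}<1.16$ of the limit. That limit applies to any detector, even with exact inputs.

In three dimensions, the leading principal minors of $(\hat F-\frac14F^{\max})/N_0$ are approximately 16.5, 436 and $10^2$. Every combination of the three $\delta$'s is therefore within a factor two of the limit.

**(c) The left-right asymmetries become essential.** For two settings with total count $N$ and asymmetry $A$, the information of a class splits as

$$
\frac{\partial_aN\,\partial_bN}{N}+\frac{N\,\partial_aA\,\partial_bA}{1-A^2}.
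$$

Dropping the second term in plan A raises the input-free error on $\delta_s$ from $1.5\times10^{-5}$ to $2\times10^{-4}$. The asymmetries thus gain a factor 13, compared with about two for $A_{LR,\mu}$ in [1].

Two of them do most of the work:

- The hadronic $A_{LR}$ contributes $20.5\,N_0$ to the $\epsilon_s\epsilon_s$ entry, against $2.3\,N_0$ for $A_{LR,\mu}$. It was set aside in [1] because its Z-peak inputs were imprecise.
- The Bhabha $A_{LR}$ contributes $72.9\,N_0$ to the $n_sn_s$ entry. The unpolarized Bhabha rate gives only $2.1\,N_0$, because its sensitivity to the mixing angle is suppressed by $\tilde v_l$.

**(d) The floor is passed with the planned ILC beams.** The input-free errors of plan C on $\delta_s$, $\delta_z$ and $W$ lie below (2.4) and (3.2) by factors 2.3, 1.7 and 2.6. No annihilation analysis at this energy based on the LEP/SLC inputs can match them, at any luminosity. With the normalization errors of C′, this remains true for $\delta_s$ and $W$, but not for $\delta_z$.

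The ILC study [4] quotes $\Delta W\simeq1.1\times10^{-5}$ and $\Delta Y\simeq0.8\times10^{-5}$ at its 500 GeV stage, from a two-parameter fit. Plan C gives smaller errors and C′ gives similar ones, in both cases with three more free parameters. This comparison is only indicative, since [4] includes detector effects. We claim no advantage over programmes with several energies and a new Z-peak run [5].

## VI. Conclusions

A polarized LC can supply its own subtraction constants through $t$ channel exchange. At the effective Born level, the separation from heavy NP is exact and unique. Its statistical cost vanishes at the sharp rate $m\ln^2m$.

At 500 GeV, freeing the inputs raises the errors on the three $\delta$'s by at most 7% with fully polarized beams, and by at most about 27% with the ILC plan. The floor set by the LEP1 and SLC couplings disappears. With full polarization, no other analysis of light charged fermion pairs with the same beams can improve the AGC bounds by more than a factor 1.16.

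Reaching these figures in an experiment will require matching control of radiative corrections, acceptances, polarizations and relative luminosities. Apart from the variant C′, we have not studied those effects.
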